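\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{introdefn}{Definition}
\renewcommand{\theintrodefn}{\Alph{introdefn}}
\newtheorem{introthm}[introdefn]{Theorem}
\renewcommand{\theintrothm}{\Alph{introdefn}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Bialg}{Bialg}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title[Zhang twists as 2-cocycle twists]{Zhang twists of graded quantum groups as 2-cocycle twists: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Hopf algebra with an algebra $\Z$-grading whose components are subcoalgebras. Huang, Nguyen, Ure, Vashaw, Veerapen, and Wang proved that the Zhang twist of $H$ by a twisting pair is a 2-cocycle twist, and that the construction lifts from a bialgebra to its Hopf envelope. We give a short proof of both statements. The cocycle identity comes from applying the counit to the associative law of a Zhang twist. The lifting uses the universal property of the Hopf envelope in place of its generators and relations.
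\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

The product of a graded Hopf algebra can be deformed in two standard ways. The 2-cocycle twist of Doi and Takeuchi \cite{Doi93,DT94} uses a bilinear form and preserves the monoidal category of comodules. The Zhang twist, which goes back to Artin, Tate, and Van den Bergh \cite{ATV} and to Zhang \cite{Zhang}, uses a graded automorphism and preserves the category of graded modules. A deformation that is of both kinds preserves both categories. Huang, Nguyen, Ure, Vashaw, Veerapen, and Wang \cite{HNUVVW} found a family of such deformations and applied it to Manin's universal quantum groups and to the quantum Yang-Baxter equation. Their setting is given by two definitions.

\begin{introdefn}[Twisting Conditions]
The \emph{twisting conditions} on a bialgebra $(B,m,u,\Delta,\eps)$ with a decomposition $B=\bigoplus_{n\in\Z}B_n$ are:
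\begin{enumerate}
\item[(\textbf{T1})] the decomposition is an algebra grading;
\item[(\textbf{T2})] $\Delta(B_n)\subseteq B_n\otimes B_n$ for every $n$.
\end{enumerate}
\end{introdefn}

\begin{introdefn}[Twisting Pair]
Two algebra automorphisms $\phi_1,\phi_2$ of a bialgebra $B$ form a \emph{twisting pair} when
\begin{enumerate}
\item[(\textbf{P1})] $\Delta\phi_1=(\id\otimes\phi_1)\Delta$ and $\Delta\phi_2=(\phi_2\otimes\id)\Delta$;
\item[(\textbf{P2})] $\eps\phi_1\phi_2=\eps$.
\end{enumerate}
\end{introdefn}

Their main theorem \cite[Theorem E]{HNUVVW} consists of the next two statements, which are Proposition 1.3.2 and Theorem 1.3.3 there (2.3.2 and 2.3.3 in some versions). We prove both in full.

\begin{introthm}[Theorem \ref{thm:main} and Corollary \ref{cor:cleft}]\label{intro:main}
Let $(\phi_1,\phi_2)$ be a twisting pair of a Hopf algebra $H$ that satisfies the twisting conditions. Then $\phi_1\phi_2$ is a graded Hopf automorphism, the form $\sigma(x,y)=\eps(x)\,\eps(\phi_2^{|x|}(y))$ is a 2-cocycle, and $H^{\phi_1\phi_2}=H^\sigma$. Moreover, $H^{\phi_1}$ is an $(H,H^{\phi_1\phi_2})$-bicleft object, so these two Hopf algebras are Morita-Takeuchi equivalent.
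\end{introthm}

\begin{introthm}[Theorem \ref{thm:envelope}]\label{intro:envelope}
If a bialgebra $B$ satisfies the twisting conditions, then so does its Hopf envelope $\cH(B)$. Each twisting pair $(\phi_1,\phi_2)$ of $B$ has a unique extension to a twisting pair of $\cH(B)$, and the associated 2-cocycle twist of $\cH(B)$ is the Zhang twist $\cH(B)^{\cH(\phi_1\phi_2)}$.
\end{introthm}

Our proof of Theorem \ref{intro:main} rests on one computation. It shows that the Zhang products defined by $\phi_2$, $\phi_1$, and $\phi_1\phi_2$ are the convolutions
\[
\sigma*m,\qquad m*\sigma^{-1},\qquad \sigma*m*\sigma^{-1}.
\]
The first gives the cocycle identity, because Zhang products are associative. The second gives the bicleft object, and the third is the equality $H^{\phi_1\phi_2}=H^\sigma$.

For Theorem \ref{intro:envelope}, we encode the grading as a bialgebra map $B\to B\otimes\kk\Z$, and the twisting pair as a bialgebra map from $B$ to the finite dual $(\kk\Z)^\circ$. Both then extend to $\cH(B)$ by its universal property. The table lists the steps that are replaced.

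\begin{center}
\begin{tabular}{l||l|l}
 & in \cite{HNUVVW} & here\\
\hline\hline
cocycle identity & expansion of both sides & counit applied to associativity\\
\hline
bicleft object & inversion of the Galois map & the formula for $m*\sigma^{-1}$\\
\hline
grading of $\cH(B)$ & presentation of $\cH(B)$ & universal property\\
\hline
twisting pairs of $\cH(B)$ & induction over the relations & universal property
\end{tabular}
\end{center}
\medskip

The closest earlier work besides \cite{HNUVVW} is by Bichon, Neshveyev, and Yamashita. They showed that the graded twisting of a Hopf algebra by an almost adjoint action of any group is a twist by a pseudo-2-cocycle \cite[Theorem 2.8 and Remark 2.9]{BNY16}; see \cite[Remark 2.4]{BNY18} for the link with Zhang twists. That result is formulated through crossed products and monoidal categories. It specializes to the equality in Theorem \ref{intro:main}, but does not address Theorem \ref{intro:envelope}. A generalization of both theorems to twisting systems, which we do not treat, is proved in \cite{HNVVW}; it again uses a presentation of $\cH(B)$.

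The ingredients of our argument have precedents, and our contribution is the shorter route through them. Characters are used to describe these twists in both \cite{BNY16} and \cite{HNUVVW}, and Lemma \ref{lem:pairs} is the classification of twisting pairs from \cite{HNUVVW}. The equivalence between associativity and the cocycle identity is classical for crossed products \cite{DT86}, \cite[\S 7.1]{Mont}. Our encoding of the grading is a variant of the one by cocentral maps in \cite[Lemma 1.3]{BNY16}. Our encoding of characters is an instance of the finite dual adjunction; Foissy \cite[\S 3.4]{Foissy} treats the analogue for $\kk[X]$, and Chirvasitu \cite{Chir} uses the adjunction to relate Hopf envelopes to cofree Hopf algebras. No result of \cite{HNUVVW,BNY16,BNY18,HNVVW} is assumed below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twists of graded bialgebras and Hopf algebras}

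We work over an arbitrary field $\kk$, write $\Delta(x)=\sum x_1\otimes x_2$, and denote the degree of a homogeneous element $x$ by $|x|$. The symbol $*$ always means convolution of maps from a coalgebra to an algebra, and a functional is regarded as such a map by composing it with the unit. Powers of functionals are convolution powers. We use the standard fact that a bialgebra map between Hopf algebras commutes with the antipodes.

\subsection{Twisting pairs and characters}

Let $B$ be a bialgebra. The algebra maps $B\to\kk$, called \emph{characters}, form a monoid under convolution. Let $X(B)$ be its group of units. For functionals $\alpha,\beta$ on $B$, define
\[
W(\alpha,\beta)=\alpha*\id*\beta\colon\ B\to B,\qquad x\mapsto\sum\alpha(x_1)\,x_2\,\beta(x_3).
\]
This is an algebra map when $\alpha$ and $\beta$ are characters. Coassociativity and the counit axiom give
\begin{equation}\label{eq:W}
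W(\alpha,\beta)\,W(\alpha',\beta')=W(\alpha'*\alpha,\ \beta*\beta'),\qquad W(\eps,\eps)=\id,\qquad \eps\,W(\alpha,\beta)=\alpha*\beta.
\end{equation}

\begin{lemma}\label{lem:pairs}
The assignment $\pi\mapsto\bigl(W(\eps,\pi^{-1}),\,W(\pi,\eps)\bigr)$ is a bijection from $X(B)$ to the set of twisting pairs of $B$. Its inverse is $(\phi_1,\phi_2)\mapsto\eps\phi_2$.
\end{lemma}

\begin{proof}
For $\pi\in X(B)$, the two maps satisfy (\textbf{P1}) by coassociativity. By \eqref{eq:W} they are invertible and satisfy (\textbf{P2}), and $\eps W(\pi,\eps)=\pi$.

Conversely, let $(\phi_1,\phi_2)$ be a twisting pair, and consider the characters $\rho=\eps\phi_1$ and $\pi=\eps\phi_2$. Applying $\id\otimes\eps$ and $\eps\otimes\id$, respectively, to the two equations in (\textbf{P1}) gives $\phi_1=W(\eps,\rho)$ and $\phi_2=W(\pi,\eps)$. Now (\textbf{P2}) says that $\pi*\rho=\eps$, so $W(\rho,\eps)\phi_2=\id$. As $\phi_2$ is bijective, we also have $\phi_2W(\rho,\eps)=\id$, and applying $\eps$ gives $\rho*\pi=\eps$. Hence $\pi\in X(B)$ and $\rho=\pi^{-1}$.
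\end{proof}

\subsection{Zhang twists vs.\ 2-cocycle twists}

Let $\psi$ be a graded automorphism of a $\Z$-graded algebra $A$. The \emph{(right) Zhang twist} $A^\psi$ is the graded space $A$ with the product
\[
m_\psi(x\otimes y)=x\,\psi^{|x|}(y).
\]
It has unit $1$, and it is associative because both bracketings of $x,y,z$ give $x\,\psi^{|x|}(y)\,\psi^{|x|+|y|}(z)$.

A \emph{2-cocycle} on a bialgebra $B$ is a convolution invertible functional $\sigma$ on the coalgebra $B\otimes B$ such that $\sigma(x,1)=\sigma(1,x)=\eps(x)$ and
\[
\sum\sigma(x_1,y_1)\,\sigma(x_2y_2,z)=\sum\sigma(y_1,z_1)\,\sigma(x,y_2z_2)\qquad\text{for all }x,y,z\in B.
\]
The \emph{2-cocycle twist} $B^\sigma$ is the coalgebra $B$ with unit $1$ and product $\sigma*m*\sigma^{-1}$. It is a bialgebra, and it is a Hopf algebra if $B$ is one \cite[Theorem 1.6]{Doi93}.

\begin{thm}\label{thm:main}
Let $(\phi_1,\phi_2)$ be a twisting pair of a bialgebra $B$ that satisfies (\textbf{T1})-(\textbf{T2}), and put $\phi=\phi_1\phi_2$.
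\begin{enumerate}
\item The maps $\phi_1$ and $\phi_2$ are graded, and $\phi$ is a graded bialgebra automorphism.
\item The form $\sigma(x,y)=\eps(x)\,\eps(\phi_2^{|x|}(y))$ is a 2-cocycle, and $\sigma^{-1}(x,y)=\eps(x)\,\eps(\phi_1^{|x|}(y))$.
\item The Zhang twist $B^\phi$, with the coalgebra structure of $B$, is equal to $B^\sigma$.
\end{enumerate}
If $B$ is a Hopf algebra, then $\phi$ is a Hopf automorphism and (3) is an equality of Hopf algebras.
\end{thm}

\begin{proof}
Let $\pi=\eps\phi_2$. By Lemma \ref{lem:pairs} and \eqref{eq:W}, the maps $\phi_1$ and $\phi_2$ commute, and
\begin{equation}\label{eq:powers}
\phi_2^{\,r}\phi_1^{\,s}=W(\pi^r,\pi^{-s})\qquad\text{for all }r,s\in\Z.
\end{equation}
These maps are graded by (\textbf{T2}). The map $\phi=\pi*\id*\pi^{-1}$ commutes with $\Delta$ because $\pi^{-1}*\pi=\eps$, and it preserves $\eps$ by (\textbf{P2}). This proves (1).

By (\textbf{T2}), the coalgebra $B\otimes B$ is the direct sum of the subcoalgebras $B_n\otimes B$. On $B_n\otimes B$, the two forms in (2) are $\eps\otimes\pi^n$ and $\eps\otimes\pi^{-n}$, so they are inverse to each other. For $a,b\in\{0,1\}$, $x\in B_n$, and $y\in B$, we get
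\[
(\sigma^a*m*\sigma^{-b})(x\otimes y)=\sum\pi^{an}(y_1)\,xy_2\,\pi^{-bn}(y_3)\overset{\eqref{eq:powers}}{=}x\,(\phi_2^a\phi_1^b)^n(y).
\]
In other words,
\begin{equation}\label{eq:key}
\sigma*m=m_{\phi_2},\qquad m*\sigma^{-1}=m_{\phi_1},\qquad \sigma*m*\sigma^{-1}=m_\phi.
\end{equation}

Write $\bullet$ for the product of $B^{\phi_2}$. The first equation in \eqref{eq:key} says that $x\bullet y=\sum\sigma(x_1,y_1)\,x_2y_2$, and so $\sigma(x,y)=\eps(x\bullet y)$. Since $\bullet$ has unit $1$, we have $\sigma(x,1)=\sigma(1,x)=\eps(x)$. Since $\bullet$ is associative,
\[
\sum\sigma(x_1,y_1)\,\sigma(x_2y_2,z)=\eps\bigl((x\bullet y)\bullet z\bigr)=\eps\bigl(x\bullet(y\bullet z)\bigr)=\sum\sigma(y_1,z_1)\,\sigma(x,y_2z_2).
\]
This proves (2), and (3) is the last equation in \eqref{eq:key}. The final assertion holds because bialgebra maps respect antipodes.
\end{proof}

A left or right comodule algebra $A$ over a Hopf algebra $H$ is a \emph{cleft object} if there is a convolution invertible comodule isomorphism $H\to A$. An $(H,K)$-\emph{bicleft object} is an $H$-$K$-bicomodule algebra that is cleft on both sides. Cleft objects are Galois \cite[Theorem 9]{DT86}, and an $(H,K)$-biGalois object makes $H$ and $K$ \emph{Morita-Takeuchi equivalent}, meaning that their comodule categories are monoidally equivalent \cite{Sch}. These two results are needed only for the last sentence of the next statement.

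\begin{Cor}\label{cor:cleft}
In Theorem \ref{thm:main}, suppose that $B=H$ is a Hopf algebra. Then $H^{\phi_1}$, with $\Delta$ as both coactions, is an $(H,H^\phi)$-bicleft object. In particular, $H$ and $H^\phi$ are Morita-Takeuchi equivalent.
\end{Cor}

\begin{proof}
Since $H$ is a bialgebra, $\Delta m_{\phi_1}=(m\otimes m_{\phi_1})\Delta_{H\otimes H}$ by the second equation in \eqref{eq:key}. Inserting $\sigma^{-1}*\sigma$ between the two tensor factors and using \eqref{eq:key} again, we find that this map also equals $(m_{\phi_1}\otimes m_\phi)\Delta_{H\otimes H}$. So $H^{\phi_1}$ is an $H$-$H^\phi$-bicomodule algebra.

The identity map is a comodule isomorphism onto $H^{\phi_1}$ from both $H$ and $H^\phi$. These two Hopf algebras have the same coalgebra, so one convolution inverse serves for both sides.

To find it, first note that $S(H_n)\subseteq H_{-n}$, as observed in \cite{BNY16}. Indeed, for $x\in H_n$ let $S'(x)$ be the component of $S(x)$ in degree $-n$. The degree zero part of $\sum S(x_1)x_2=\eps(x)1$ reads $S'*\id=u\eps$, which forces $S'=S$. Now put $\gamma(x)=\phi_1^{-n}(S(x))\in H_{-n}$ for $x\in H_n$. Then
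\[
\sum m_{\phi_1}(x_1\otimes\gamma(x_2))=\sum x_1S(x_2)=\eps(x)1,\qquad
\sum m_{\phi_1}(\gamma(x_1)\otimes x_2)=\phi_1^{-n}\Bigl(\sum S(x_1)x_2\Bigr)=\eps(x)1,
\]
so $\gamma$ is the required inverse.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Liftings to Hopf envelopes}

Write $\Bialg(-,-)$ for the set of bialgebra maps. Every bialgebra $B$ has a \emph{Hopf envelope} \cite{Manin,Tak}. This is a Hopf algebra $\cH(B)$ with a bialgebra map $\iota\colon B\to\cH(B)$ such that
\begin{enumerate}
\item[(\textbf{U})] for every Hopf algebra $K$, the map $\Bialg(\cH(B),K)\to\Bialg(B,K)$, $f\mapsto f\iota$, is bijective.
\end{enumerate}
We use nothing else about $\cH(B)$. A map $\psi'\colon\cH(B)\to\cH(B)$ \emph{extends} $\psi\colon B\to B$ if $\psi'\iota=\iota\psi$. By (\textbf{U}), a bialgebra map $\psi$ extends to a unique bialgebra map, denoted by $\cH(\psi)$. Let $\kk\Z=\kk[t^{\pm1}]$ be the group Hopf algebra of $\Z$.

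\subsection{Lifting the grading}

A $\Z$-grading on a vector space $D$ is the same as a coaction $\delta\colon D\to D\otimes\kk\Z$, by the rule $\delta(x)=x\otimes t^{|x|}$. Suppose $D$ is a bialgebra. Then $\delta$ preserves counits, and it is an algebra map exactly when (\textbf{T1}) holds. For $x\in D_n$, write $\Delta(x)=\sum_{r,s}w_{rs}$ with $w_{rs}\in D_r\otimes D_s$. After reordering tensor factors,
\[
\Delta\delta(x)=\sum_{r,s}w_{rs}\otimes t^n\otimes t^n\qquad\text{and}\qquad(\delta\otimes\delta)\Delta(x)=\sum_{r,s}w_{rs}\otimes t^r\otimes t^s.
\]
So $\delta$ commutes with comultiplication exactly when (\textbf{T2}) holds. Thus \emph{the twisting conditions say that $\delta$ is a bialgebra map}.

\begin{lemma}\label{lem:grading}
If $B$ satisfies (\textbf{T1})-(\textbf{T2}), then $\cH(B)$ has a unique grading that satisfies (\textbf{T1})-(\textbf{T2}) and makes $\iota$ a graded map.
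\end{lemma}

\begin{proof}
Apply (\textbf{U}) to the bialgebra map $(\iota\otimes\id)\delta\colon B\to\cH(B)\otimes\kk\Z$. We obtain a unique bialgebra map $\delta'\colon\cH(B)\to\cH(B)\otimes\kk\Z$ with $\delta'(\iota(x))=\iota(x)\otimes t^{|x|}$ for homogeneous $x\in B$. It remains to see that $\delta'$ is a coaction.

The maps $(\delta'\otimes\id)\delta'$, $(\id\otimes\Delta)\delta'$, and $(\id\otimes\eps)\delta'$ are bialgebra maps into Hopf algebras; for the second, this uses that $\kk\Z$ is cocommutative. The first two send $\iota(x)$ to $\iota(x)\otimes t^{|x|}\otimes t^{|x|}$, and the third fixes $\iota(x)$. By (\textbf{U}), the first two are equal and the third is the identity.
\end{proof}

\subsection{Lifting twisting pairs}

Let $R=(\kk\Z)^\circ$ be the finite dual of $\kk\Z$ \cite[\S 9.1]{Mont}. It consists of the functions $f\colon\Z\to\kk$ for which $(r,s)\mapsto f(r+s)$ is a finite sum of products $g(r)h(s)$. It is a Hopf algebra under pointwise multiplication, with
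\[
\Delta(f)(r,s)=f(r+s),\qquad\eps(f)=f(0),\qquad S(f)(r)=f(-r),
\]
where $R\otimes R$ is viewed as a space of functions on $\Z\times\Z$. The evaluations $e_n\colon f\mapsto f(n)$ are characters of $R$, with $e_r*e_s=e_{r+s}$ and $e_0=\eps$.

\begin{lemma}\label{lem:characters}
For every bialgebra $B$, the map $X(\cH(B))\to X(B)$, $\chi\mapsto\chi\iota$, is bijective.
\end{lemma}

\begin{proof}
We claim that for every bialgebra $D$, the map $\Bialg(D,R)\to X(D)$, $q\mapsto e_1q$, is bijective. These maps commute with composition by $\iota$, so the lemma is then (\textbf{U}) for $K=R$.

If $q$ is a bialgebra map, then $\pi=e_1q$ lies in $X(D)$ and $e_nq=\pi^n$ for all $n\in\Z$. Hence $q$ is determined by $\pi$ through the formula $q(x)(n)=\pi^n(x)$. Conversely, given $\pi\in X(D)$, this formula defines an algebra map from $D$ to the functions on $\Z$, because each $\pi^n$ is a character. The equations
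\[
q(x)(r+s)=\sum q(x_1)(r)\,q(x_2)(s),\qquad q(x)(0)=\eps(x)
\]
show that $q$ takes values in $R$ and is a coalgebra map.
\end{proof}

\begin{thm}\label{thm:envelope}
Every twisting pair $(\phi_1,\phi_2)$ of a bialgebra $B$ extends to a unique twisting pair $(\cH(\phi_1),\cH(\phi_2))$ of $\cH(B)$, and every twisting pair of $\cH(B)$ arises in this way. If $B$ satisfies (\textbf{T1})-(\textbf{T2}), then so does $\cH(B)$, the form
\[
\sigma(x,y)=\eps(x)\,\eps\bigl(\cH(\phi_2)^{|x|}(y)\bigr)
\]
is a 2-cocycle on $\cH(B)$, and $\cH(B)^\sigma=\cH(B)^{\cH(\phi_1\phi_2)}$ as Hopf algebras.
\end{thm}

\begin{proof}
Let $(\phi_1,\phi_2)$ correspond to $\pi\in X(B)$ under Lemma \ref{lem:pairs}, and let a twisting pair $(\psi_1,\psi_2)$ of $\cH(B)$ correspond to $\chi\in X(\cH(B))$. Since $\iota$ is a coalgebra map, we have $\chi^{-1}\iota=(\chi\iota)^{-1}$ and $W(\alpha,\beta)\,\iota=\iota\,W(\alpha\iota,\beta\iota)$ for all functionals $\alpha,\beta$ on $\cH(B)$. So $\chi\iota=\pi$ implies that $\psi_j\iota=\iota\phi_j$ for $j=1,2$. Conversely, applying $\eps$ to $\psi_2\iota=\iota\phi_2$ gives $\chi\iota=\pi$. The first assertion now follows from Lemma \ref{lem:characters}.

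If $B$ satisfies the twisting conditions, then Lemma \ref{lem:grading} lets us apply Theorem \ref{thm:main} to $\cH(B)$. It shows that $\sigma$ is a 2-cocycle and that $\cH(B)^\sigma$ is the Zhang twist by the bialgebra automorphism $\cH(\phi_1)\cH(\phi_2)$. This automorphism extends $\phi_1\phi_2$, so it equals $\cH(\phi_1\phi_2)$ by (\textbf{U}).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
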